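# THE ZERO-ENERGY LIMIT OF THE HALF-LINE SCATTERING MATRIX: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The half-line matrix Schrödinger operator is studied under the general selfadjoint boundary condition and without a first moment. For potentials satisfying $\int_x^\infty\|V\|=O(1/x)$, necessary and sufficient conditions are obtained for the scattering matrix to have a one-sided limit at zero energy, and for it to be continuous there. The limit and the small-energy behavior of the Jost matrix and its inverse are determined. The criterion is shown to fail under every pointwise bound weaker than $O(x^{-2})$. The integrable majorants that force continuity are also characterized: the first moment is optimal for two or more channels, but not for one.

## 1. INTRODUCTION

We study the equation
$$-\psi''+V(x)\psi=k^2\psi,\qquad x>0,\tag{1.1}$$
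where $V$ is an integrable selfadjoint $n\times n$ matrix function. The boundary condition is
$$-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\qquad A^\dagger B=B^\dagger A,\quad A^\dagger A+B^\dagger B>0.\tag{1.2}$$
Let $H$ be the corresponding selfadjoint operator, $J(k)$ its Jost matrix, and $S(k)$ its scattering matrix. Aktosun, Klaus, and Weder [2, Theorem 6.3] proved that $S$ is continuous at $k=0$ when $V\in L^1_1$, that is, when $\int_0^\infty(1+x)\|V\|\,dx<\infty$. They also found $S(0)$ and the small-$k$ behavior of $J(k)$ and $J(k)^{-1}$.

Our goal is to drop the first moment and to determine exactly when continuity holds. We work in the scale-invariant class $\mathcal K$ of integrable selfadjoint potentials with
$$\gamma:=\sup_{x>0}\;x\int_x^\infty\|V(y)\|\,dy<\infty.\tag{1.3}$$
It contains the selfadjoint potentials in $L^1_1$ and all integrable selfadjoint potentials that are $O(x^{-2})$ at infinity. Put
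$$Q(x):=\int_x^\infty V(y)\,dy,\qquad C(x):=\int_x^{ex}Q(y)\,dy.$$
We say that $V$ has a *centrifugal tail* if, as $x\to\infty$,
$$\int_x^{ex}\Big\|Q(y)-\frac{C(x)}{y}\Big\|\,dy\to0\quad\text{and the eigenvalues of }C(x)\text{ converge}.\tag{1.4}$$
The eigenvectors need not converge, and no rate is required.

Let $\varphi_0$ be the zero-energy matrix solution with $\varphi_0(0)=A$ and $\varphi_0'(0)=B$. If $H$ has finitely many negative eigenvalues, then $\varphi_0(x)$ is invertible for large $x$, and we define the selfadjoint matrices
$$m:=\varphi_0'\varphi_0^{-1},\qquad N(x):=\int_x^{ex}m(y)\,dy,\qquad \alpha(x):=\big|N(x)+\tfrac12\big|.\tag{1.5}$$
Here $|X|=(X^2)^{1/2}$, and a scalar added to a matrix stands for a multiple of the identity $I$.

Our main result, Theorem 6.5, concerns $V\in\mathcal K$. The limit $S(0+)$ exists if and only if $V$ has a centrifugal tail, $H$ has finitely many negative eigenvalues, and $e^{-i\pi\alpha(x)}$ converges. In that case
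$$S(0+)=i\lim_{x\to\infty}e^{-i\pi\alpha(x)}.$$
For $n=1$ it follows that, whatever the boundary condition, $S$ is continuous at zero if and only if
$$\frac1x\int_0^x y\,Q(y)\,dy\to\ell(\ell+1)\quad\text{for some }\ell\in\{0,1,2,\dots\}.\tag{1.6}$$
Theorem 5.2 gives the behavior of $J$ and $J^{-1}$, allowing for zero-energy eigenvalues and resonances. Theorem 7.2 shows that an integrable bound $\|V\|\le w$ forces continuity exactly when $\int_x^\infty w=o(1/x)$ if $n=1$, and exactly when $\int_0^\infty xw\,dx<\infty$ if $n\ge2$. We do not have a criterion for every integrable potential. Example 7.3 shows that ours fails in both directions as soon as $O(x^{-2})$ is relaxed.

The scalar first-moment theory is found in [13]. Work following [2] has refined the conclusion while keeping or strengthening the moment hypothesis. This includes differentiability under a second moment [3] and Wiener-algebra regularity [8,15]; see also the monograph [4]. Beyond the first moment, prescribed inverse-square tails with faster decaying remainders are treated in [1, Part II] and [11], and slower power tails in [19]. Scalar potentials $u'+u^2$ with $u$ integrable at infinity are treated in [9,10]. These works deduce threshold behavior from assumptions on the potential. To our knowledge, the converse proved here is new even for $n=1$.

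Several of our tools are borrowed. Rescaling as a Tauberian method in spectral theory goes back to Kasahara [12]; see [7]. The connection between the limit of $xQ(x)$ and regularly varying scalar solutions is classical [14]. We also use the Darboux commutation [6] and a standard Lyapunov argument for limit sets [5]. Attaching a point of a Grassmannian to a potential is modeled on [17].

The paper is arranged as follows. Section 2 collects known facts, and Section 3 introduces rescaled potentials. Section 4 analyzes the zero-energy solutions. Section 5 gives the small-$k$ asymptotics, and Section 6 proves the converse. Section 7 contains the examples and the optimality results.

## 2. PRELIMINARIES

Let $\mathbf C^+$ be the open upper half plane and $\mathbf C_0^+:=\overline{\mathbf C^+}\setminus\{0\}$. We use the operator norm, and $c$ denotes a constant that may change from line to line. We write $[F;G]:=FG'-F'G$ and $g^\sharp(k,x):=g(-k^*,x)^\dagger$.

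The Jost solution $f(k,x)$ behaves as $e^{ikx}[I+o(1)]$ at infinity. The regular solution $\varphi(k,x)$ has initial values $A,B$, so that $\varphi_0=\varphi(0,\cdot)$. Set
$$J:=[f^\sharp;\varphi],\qquad S(k):=-J(-k)J(k)^{-1},\qquad \Psi:=-2ik\,\varphi J^{-1}.$$
The following facts hold for integrable selfadjoint $V$ [4,18].

**(a)** The functions $f,f',J$ are analytic in $\mathbf C^+$ and continuous in $\mathbf C_0^+$. The operator $H$ is bounded below. The matrix $J(k)$ is invertible in $\mathbf C_0^+$ unless $k^2$ is a negative eigenvalue of $H$. For $k$ in a compact subset of $\mathbf C_0^+$ we have $\|\varphi\|+\|\varphi'\|\le ce^{x\operatorname{Im}k}$.

**(b)** For real $k\ne0$, the matrix $S(k)$ is unitary, $S(-k)=S(k)^{-1}$, and
$$\Psi(k,x)=f(-k,x)+f(k,x)S(k).\tag{2.1}$$
Wherever $\Psi$ is defined,
$$[f^\sharp;f]=[\Psi^\sharp;\Psi]=0,\qquad[\Psi^\sharp;f]=-[f^\sharp;\Psi]=2ikI.\tag{2.2}$$

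**(c)** The kernel of $(H-k^2)^{-1}$ for $x\le y$ is
$$R(k^2;x,y)=\varphi(k,x)J(k)^{-1}f^\sharp(k,y)=\frac{i}{2k}\Psi(k,x)f^\sharp(k,y).\tag{2.3}$$
For $k>0$ we have $\operatorname{Im}R(k^2+i0;x,x)=\Psi(k,x)\Psi(k,x)^\dagger/(4k)$.

We also use the Morse index theorem [16]. Let $H^X$ be the operator on $(0,X)$ with the conditions (1.2) and $\psi(X)=0$. Its number of negative eigenvalues is $\sum_{0<x<X}\dim\ker\varphi_0(x)$. As $X\to\infty$, this increases to the corresponding number for $H$. Hence $H$ has finitely many negative eigenvalues exactly when $\varphi_0(x)$ is invertible for all large $x$.

## 3. RESCALED POTENTIALS

Limits of rescaled potentials may be measures, so we work with their primitives. Let $\mathcal X_\gamma$ consist of the selfadjoint matrix functions $q$ on $(0,\infty)$ that vanish at infinity and have variation at most $\gamma/x$ on every $(x,\infty)$. In particular, $\|q(x)\|\le\gamma/x$. By Helly's theorem, $\mathcal X_\gamma$ is a compact metrizable space in the topology of $L^1_{\rm loc}(0,\infty)$. It carries the continuous flow
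$$q_\lambda(x):=\lambda q(\lambda x),\qquad\lambda>0,$$
whose fixed points have the form $C_0/x$ with a constant matrix $C_0$. Condition (1.3) says that $Q\in\mathcal X_\gamma$. Let $\mathcal X:=\bigcup_\gamma\mathcal X_\gamma$. A function defined only for large $x$ is extended by a constant on an initial interval.

With $\psi^{[1]}:=\psi'+q\psi$, the Schrödinger equation with potential $-dq$ becomes
$$\psi'=\psi^{[1]}-q\psi,\qquad(\psi^{[1]})'=q\psi^{[1]}-(q^2+k^2)\psi.\tag{3.1}$$
Wronskians are unchanged when derivatives are replaced by these quasi-derivatives. Solutions of (3.1) depend continuously on $q\in\mathcal X_\gamma$, on $k$, and on their initial data. The Jost solution is defined by
$$f_q(k,x)=e^{ikx}I-\frac1k\int_{(x,\infty)}\sin k(y-x)\,dq(y)\,f_q(k,y).\tag{3.2}$$

**Proposition 3.1** *The functions $f_q,f_q^{[1]}$ are analytic in $k\in\mathbf C^+$ and jointly continuous in $(q,k,x)\in\mathcal X_\gamma\times\mathbf C_0^+\times(0,\infty)$. They satisfy $f_{q_\lambda}(k,x)=f_q(k/\lambda,\lambda x)$. There are a constant $c$ and an integer $d\ge2$, depending only on $\gamma$, such that*
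$$\|e^{-ikx}f_q-I\|+\|(ik)^{-1}e^{-ikx}f_q^{[1]}-I\|\le \frac{c}{|kx|},\qquad|kx|\ge1,\tag{3.3}$$
$$\|f_q\|+|k|^{-1}\|f_q^{[1]}\|\le c\Big(1+\frac1{|kx|}\Big)^de^{-x\operatorname{Im}k},\qquad x>0.\tag{3.4}$$

PROOF: The equation for $e^{-ikx}f_q$ has kernel $(e^{2ik(y-x)}-1)/(2ik)$, which is bounded by $1/|k|$. Iteration gives existence, uniqueness, analyticity, and the bound $\|e^{-ikx}f_q-I\|\le e^{\gamma/|kx|}-1$. Differentiating (3.2) then gives (3.3). For $|kx|\le1$, the system for $(\psi,x\psi^{[1]})$ in the variable $\log x$ has coefficients bounded in terms of $\gamma$. Gronwall's inequality, started at $x=1/|k|$, gives (3.4).

Let $q_j\to q$ and $k_j\to k$. By (3.1) and (3.4), a subsequence of the Jost solutions converges locally uniformly, together with the quasi-derivatives. The measures $dq_j$ converge vaguely and have uniformly small tails, so the limit solves (3.2). Uniqueness gives the continuity, and also the scaling identity. ∎

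Let $\Omega(q)$ be the set of limit points of $q_\lambda$ as $\lambda\to\infty$. It is compact and invariant. We call $q$ *asymptotically homogeneous* if every element of $\Omega(q)$ has the form $C_0/x$, with the eigenvalues of all these $C_0$ in one finite set.

Put $\bar q(x):=\int_x^{ex}q$. If $q_{\lambda_j}\to C_0/x$, then $\bar q(\lambda_j)\to C_0$. Also, a bounded continuous real function with finitely many limit points at infinity converges. By compactness, $q$ is therefore asymptotically homogeneous exactly when $\int_x^{ex}\|q(y)-\bar q(x)/y\|\,dy\to0$ and the eigenvalues of $\bar q(x)$ converge. In that case $\bar q(ex)-\bar q(x)\to0$. In particular, (1.4) says that $Q$ is asymptotically homogeneous.

**Proposition 3.2** *Let $q\in\mathcal X_\gamma$, and let $\mathcal E$ be a continuous real function on $\Omega(q)$. Assume that $\mathcal E$ takes finitely many values on the fixed points, and that $\lambda\mapsto\mathcal E(p_\lambda)$ is strictly increasing for every other $p\in\Omega(q)$. Then $\Omega(q)$ consists of fixed points.*

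PROOF: Extend $\mathcal E$ continuously to $\mathcal X_\gamma$. If the claim fails, $\mathcal E$ is not constant on $\Omega(q)$. Choose $c_1<c_2$ strictly between the lower and upper limits of $\mathcal E(q_\lambda)$, where $c_2$ is not a value at a fixed point in $\Omega(q)$. There are intervals $[\lambda_j,\lambda_j']$, with $\lambda_j\to\infty$, on which $\mathcal E(q_\lambda)\le c_2$, the left endpoint value being $c_2$ and the right endpoint value $c_1$.

We may assume $q_{\lambda_j}\to p$, and then $p$ is not fixed. Since $c_1\neq c_2$, the ratios $\lambda_j'/\lambda_j$ stay above some $\tau>1$. Thus $\mathcal E(p_\tau)\le c_2=\mathcal E(p)$, a contradiction. ∎

## 4. ZERO-ENERGY SOLUTIONS

We first show that asymptotic homogeneity passes from a potential to the solutions of its Riccati equation.

**Proposition 4.1** *Let $u$ be selfadjoint and locally absolutely continuous for large $x$. Assume that $W:=u'+u^2$ satisfies $\int_x^\infty\|W\|=O(1/x)$. Then $u\in\mathcal X$, and*
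$$q(x):=\int_x^\infty W=-u(x)+\int_x^\infty u^2.\tag{4.1}$$
*If $q$ is asymptotically homogeneous, so is $u$.*

PROOF: The matrix $v:=x(u+q)$ satisfies
$$xv'=v-(v-xq)^2\le v-\tfrac12v^2+c.$$
Each ordered eigenvalue of $v$ satisfies the same scalar inequality almost everywhere. It is therefore bounded above for large $x$. It is also bounded below, since otherwise it would reach $-\infty$ at a finite point. Hence $u=O(1/x)$, and $u'=W-u^2$ gives $u\in\mathcal X$ and (4.1).

Let $q$ be asymptotically homogeneous and $p\in\Omega(u)$. By (4.1), $-p+\int_x^\infty p^2=C_0/x$ is an element of $\Omega(q)$. The matrix $C_0$ depends continuously on $p$ and is constant along its orbit. The function $\nu:=xp$ solves $x\nu'=C_0+\nu-\nu^2$. Define
$$\mathcal E(p):=\operatorname{tr}\big(C_0\nu+\tfrac12\nu^2-\tfrac13\nu^3\big)\big|_{x=1}.$$
This is continuous because $\nu(1)=\int_1^\infty p^2-C_0$. Moreover,
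$$\lambda\,\partial_\lambda\mathcal E(p_\lambda)=\operatorname{tr}\big[(\lambda\nu'(\lambda))^2\big],$$
which is positive unless $\nu$ is constant. If $\nu$ is constant, then $\nu^2-\nu=C_0$, so the eigenvalues of $\nu$ and the value of $\mathcal E$ lie in finite sets. Proposition 3.2 now applies. ∎

**Proposition 4.2** *Suppose that $V\in\mathcal K$ has a centrifugal tail and that all limiting eigenvalues of $C$ exceed $-1/4$. Then $H$ has finitely many negative eigenvalues.*

PROOF: Put $r:=Q-C/x$, so that $V-C/x^2=-r'-C'/x$. Since $C'(x)=eQ(ex)-Q(x)$, asymptotic homogeneity gives
$$\int_x^{ex}\big(y\|r\|^2+\|C'\|\big)\,dy\to0.$$
On $[x,ex]$ we have $|\psi|^2\le cx\int_x^{ex}(|\psi'|^2+|\psi|^2/y^2)$. Integrate by parts, sum over such intervals, and use Hardy's inequality. For $\psi\in H^1_0(X,\infty)$ this gives
$$\Big|\int\psi^\dagger(V-C/x^2)\psi\Big|\le o(1)\int|\psi'|^2,\qquad X\to\infty.$$
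By Hardy's inequality again, the quadratic form of $H$ is nonnegative on $H_0^1(X,\infty)$ for large $X$. The condition $\psi(X)=0$ has codimension $n$, and $H^X$ has finitely many negative eigenvalues. ∎

For the rest of this section and in Section 5 we assume that
$$V\in\mathcal K\text{ has a centrifugal tail, and }H\text{ has finitely many negative eigenvalues.}\tag{4.2}$$
Fix $b>0$ such that $\varphi_0$ is invertible on $[b,\infty)$. There $m=m^\dagger$ and $m'+m^2=V$. By Proposition 4.1, $m$ is asymptotically homogeneous, and
$$C(x)=N(x)^2-N(x)+o(1).\tag{4.3}$$

A Darboux transformation lets us treat eigenvalues and resonances at zero without separating cases. For $x\ge b$, define
$$\chi(k,x):=[\varphi_0(x)^\dagger]^{-1}\int_0^x\varphi_0(y)^\dagger\varphi(k,y)\,dy.$$
Since $[\varphi_0^\dagger;\varphi]=-k^2\int_0^x\varphi_0^\dagger\varphi$, we have
$$\varphi'=m\varphi-k^2\chi,\qquad\chi'=-m\chi+\varphi.\tag{4.4}$$
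Thus $\chi$ is entire in $k^2$ and solves (1.1) with the potential $\tilde V:=m^2-m'$. Its value at $k=0$ is the invertible matrix
$$\chi_0=(\varphi_0^\dagger)^{-1}G,\qquad G(x):=\int_0^x\varphi_0^\dagger\varphi_0.\tag{4.5}$$
Put $\tilde m:=\chi_0'\chi_0^{-1}=-m+\varphi_0G^{-1}\varphi_0^\dagger$ and $\tilde Q:=\int_x^\infty\tilde V=m+\int_x^\infty m^2$.

**Proposition 4.3** *Suppose that $\lambda_j\to\infty$ and $m_{\lambda_j}\to N_0/x$, and let $\alpha_0:=|N_0+\frac12|$. Then*
$$\tilde Q_{\lambda_j}\to\frac{\alpha_0^2-\frac14}{x},\qquad\tilde m_{\lambda_j}\to\frac{\alpha_0+\frac12}{x}.$$

PROOF: The first limit is immediate, and it shows that $\tilde Q$ is asymptotically homogeneous. By Proposition 4.1, so is $\tilde m$. By (4.1), any limit point $\tilde N_0/x$ of $\tilde m_{\lambda_j}$ satisfies $(\tilde N_0-\frac12)^2=\alpha_0^2$. It remains to prove $\tilde N_0\ge\frac12$.

Let $\eta:=(\chi_0^\dagger)^{-1}v$ for a constant vector $v$. Then $\eta'=-\tilde m\eta$ and $|\eta|^2=-(v^\dagger G^{-1}v)'$, so $\eta$ is square integrable. Since $\tilde m=O(1/x)$, the vectors $y_j:=e^{j/2}\eta(e^j)$ tend to zero. They satisfy
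$$y_{j+1}=[e^{-X_j}+o(1)]y_j,\qquad X_j:=\int_{e^j}^{e^{j+1}}\tilde m-\tfrac12.$$
The eigenvalues of $X_j$ converge, and $X_{j+1}-X_j\to0$.

Suppose some limiting eigenvalue is negative. Choose $\beta>0$ so that all negative limits lie below $-\beta$. Let $P_j$ be the spectral projection of $X_j$ for $(-\infty,-\beta/2)$. Then $P_{j+1}-P_j\to0$, and
$$|P_{j+1}y_{j+1}|\ge e^\beta|P_jy_j|-o(1)|y_j|,$$
$$|(I-P_{j+1})y_{j+1}|\le|(I-P_j)y_j|+o(1)|y_j|.$$
For a large $j_0$, choose $v$ with $0\ne y_{j_0}\in\operatorname{Ran}P_{j_0}$. By induction, $|P_jy_j|\ge|(I-P_j)y_j|$ for $j\ge j_0$, and $|P_jy_j|$ grows geometrically. This contradicts $y_j\to0$. ∎

Let $\alpha_-$ and $\alpha_+$ be the smallest and largest limiting eigenvalues of $\alpha(x)$, and put $T(x,y):=\chi_0(x)\chi_0(y)^{-1}$. Proposition 4.3 gives $T(ex,x)=e^{\alpha(x)+1/2}+o(1)$. Hence, for every $\varepsilon>0$ and $b\le y\le x$,
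$$\|T(x,y)\|\le c_\varepsilon(x/y)^{\alpha_++1/2+\varepsilon},\qquad\|T(y,x)\|\le c_\varepsilon(y/x)^{\alpha_-+1/2-\varepsilon}.\tag{4.6}$$

## 5. SMALL-$k$ BEHAVIOR OF $J(k)$, $J(k)^{-1}$, AND $S(k)$

We compare $\chi$ with $\chi_0$ up to distances of order $1/|k|$, and then with a Bessel function.

**Proposition 5.1** *Assume (4.2). There is $\varepsilon_0\in(0,1]$ such that, for small $k\ne0$ and $b\le x\le\varepsilon_0/|k|$, the matrix $\chi(k,x)$ is invertible and*
$$\chi'=(\tilde m-k^2\rho)\chi,\qquad\|\rho(k,x)\|\le cx.\tag{5.1}$$
*In this range $E:=\chi\chi_0^{-1}$ satisfies $\det E=1+O(|kx|^2)$. If $\alpha_+-\alpha_-<2$, then $E=I+O(|kx|^2)$.*

PROOF: Define $\rho$ by (5.1) for as long as $\chi$ is invertible. It is bounded at $x=b$ as $k\to0$, and it solves $\rho'=I-\tilde m\rho-\rho\tilde m+k^2\rho^2$. Thus
$$\rho(x)=T(b,x)^\dagger\rho(b)T(b,x)+\int_b^xT(y,x)^\dagger[I+k^2\rho(y)^2]T(y,x)\,dy.$$
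By (4.6), $\|\rho(x)\|\le c_1x+c_1|k|^2\int_b^x\|\rho\|^2$. If $\varepsilon_0$ is small, a continuity argument gives $\|\rho\|\le2c_1x$ throughout the stated range. In particular, $\chi$ stays invertible.

We have $E(b)=I+O(k^2)$ and $(\log\det E)'=-k^2\operatorname{tr}\rho$, which proves the claim about the determinant. Finally,
$$E(x)-I=T(x,b)[E(b)-I]T(b,x)-k^2\int_b^xT(x,y)\rho(y)E(y)T(y,x)\,dy.$$
If $\alpha_+-\alpha_-<2$, then (4.6) gives $\|T(x,y)\|\|T(y,x)\|\le c(x/y)^\sigma$ with $\sigma<2$. Hence $\|E(x)-I\|\le c|kx|^2(1+\sup_{[b,x]}\|E\|)$. Decreasing $\varepsilon_0$ completes the proof. ∎

**Theorem 5.2** *Assume (4.2). Write $\alpha=\alpha(1/|k|)$ and*
$$\mathcal B(k):=\frac{\Gamma(1+\alpha)}{\sqrt\pi}\Big(\frac{2i|k|}{k}\Big)^{\alpha+1/2},$$
*with the principal branch of the power. There are invertible matrices $K(k)$, even for real $k$, such that as $k\to0$ in $\mathbf C_0^+$,*
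$$J(k)=-k^2[\mathcal B(k)+o(1)]K(k),\qquad J(k)^{-1}=-k^{-2}K(k)^{-1}[\mathcal B(k)^{-1}+o(1)].\tag{5.2}$$
*With $\chi_0$ as in (4.5), we have $\det K(k)=[1+o(1)]\det\chi_0(1/|k|)$. If $\alpha_+-\alpha_-<2$, then $K(k)=[I+o(1)]\chi_0(1/|k|)$. In all cases,*
$$S(k)=i\,e^{-i\pi\alpha(1/k)}+o(1),\qquad k\to0+.\tag{5.3}$$

PROOF: Let $\mathsf J_\alpha$ be the Bessel function. For $|\kappa|=1$, put
$$\phi_\alpha(\kappa,x):=\Gamma(1+\alpha)(2/\kappa)^\alpha\sqrt x\,\mathsf J_\alpha(\kappa x)=x^{\alpha+1/2}[I+O(x^2)].$$
This is even in $\kappa$. It is invertible for $0<x\le1$ because $\alpha\ge0$. Define
$$K(k):=\phi_\alpha(k/|k|,\varepsilon_0)^{-1}\chi(k,\varepsilon_0/|k|).$$
By compactness, it suffices to prove the assertions along sequences $k_j\to0$ such that, with $\lambda_j:=1/|k_j|$, we have $\lambda_jk_j\to\kappa$ and $m_{\lambda_j}\to N_0/x$. Then $\alpha(\lambda_j)\to\alpha_0$. Write $\phi:=\phi_{\alpha_0}(\kappa,\cdot)$.

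The functions $\chi(k_j,\lambda_jx)K(k_j)^{-1}$ solve (3.1) with $q=\tilde Q_{\lambda_j}$. By (5.1), their data at $x=\varepsilon_0$ are bounded. A subsequence therefore converges locally uniformly, with quasi-derivatives, to a solution $\hat\chi$ of
$$-\psi''+(\alpha_0^2-\tfrac14)x^{-2}\psi=\kappa^2\psi,\qquad\hat\chi(\varepsilon_0)=\phi(\varepsilon_0).$$
By (5.1) and Proposition 4.3, $\hat\chi'=[(\alpha_0+\frac12)/x+O(x)]\hat\chi$ on $(0,\varepsilon_0]$. Since $\alpha_0+\frac12>0$, the solution $\hat\chi$ is bounded near zero. The constant Wronskian $[\phi;\hat\chi]$ equals $\phi\,O(x)\hat\chi$, so it vanishes. Thus $(\phi^{-1}\hat\chi)'=0$, and
$$\chi(k_j,\lambda_jx)K(k_j)^{-1}\to\phi(x).\tag{5.4}$$

The Jost solution for $\tilde V$ is $\tilde f=(f'-mf)/(ik)$, and it satisfies $\tilde f'+m\tilde f=ikf$. Together with (4.4), this gives
$$J=-ik[\tilde f^\sharp;\chi].$$
Let $f_0$ be the Jost solution for the potential $(\alpha_0^2-\frac14)x^{-2}$. The large-$x$ asymptotics of $\mathsf J_{\alpha_0}$ give
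$$[f_0^\sharp;\phi]=-i\kappa\,\pi^{-1/2}\Gamma(1+\alpha_0)(2i/\kappa)^{\alpha_0+1/2},$$
first for $\kappa>0$ and then in $\mathbf C_0^+$ by analyticity. Rescaling multiplies a Wronskian by $\lambda_j$. Hence Proposition 3.1 and (5.4) give the first formula in (5.2). The second follows because $\mathcal B^{-1}$ is bounded. Since $K$ is even, $S(k)=-\mathcal B(-k)\mathcal B(k)^{-1}+o(1)$, which is (5.3).

Finally, for each fixed $x\le\varepsilon_0$, (5.4) and Proposition 4.3 give
$$K(k_j)\chi_0(\lambda_j)^{-1}=[\phi(x)^{-1}+o(1)]\,E(k_j,\lambda_jx)\,[x^{\alpha_0+1/2}+o(1)].$$
By Proposition 5.1, the determinant of this matrix is $1+O(x^2)+o(1)$. If $\alpha_+-\alpha_-<2$, the matrix itself is $I+O(x^{2-\alpha_++\alpha_-})+o(1)$. Let $j\to\infty$ and then $x\to0$. ∎

Suppose in particular that $\int_x^\infty\|V\|=o(1/x)$. Then (4.2) holds by Proposition 4.2, and by (4.3) the limiting eigenvalues of $N$ lie in $\{0,1\}$. Thus $\alpha_+-\alpha_-\le1$, and
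$$S(k)=I-2N(1/|k|)+o(1),\qquad k\to0.\tag{5.5}$$

Let us recover the value of $S(0)$ for $V\in L^1_1$. By [2, Section 5], $\varphi_0(x)/x$ and $\varphi_0'(x)$ both tend to $J(0)$. For $v\in\ker J(0)$ we have $x\varphi_0'v\to0$, and the limits of $\varphi_0v$ fill $\ker J(0)^\dagger$. Hence $xm(x)$ tends to the orthogonal projection $P$ onto the range of $J(0)$, and (5.5) gives $S(0)=I-2P$.

## 6. NECESSARY AND SUFFICIENT CONDITIONS

In Propositions 6.1–6.4 we assume that $V\in\mathcal K$ and that $S_0:=S(0+)$ exists. We write $\Omega:=\Omega(Q)$. Each element of $\Omega$ will be shown to have a constant scattering matrix. This allows us to encode it in a finite-dimensional space on which rescaling has a Lyapunov function.

**Proposition 6.1** *The operator $H$ has finitely many negative eigenvalues.*

PROOF: For $s,x>0$ and real $z$, consider the unitary matrix
$$U(s,z,x):=(s\varphi'+i\varphi)(s\varphi'-i\varphi)^{-1},\qquad\varphi=\varphi(\sqrt z,x).$$
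Let $\Theta$ be a continuous branch of $\arg\det U$. The multiplicity of $1$ as an eigenvalue of $U$ equals that of $z$ as an eigenvalue of $H^x$. With $\Delta:=s\varphi'-i\varphi$, Green's identity gives
$$-iU^\dagger\partial_zU=2s(\Delta^\dagger)^{-1}\Big(\int_0^x\varphi^\dagger\varphi\Big)\Delta^{-1}>0.$$
Fix $z_1$ below the spectrum of $H$. At $z=z_1$ the matrix $U$ never has eigenvalue $1$, so $\Theta(s,z_1,x)$ is bounded. Since the eigenphases increase with $z$, the number of eigenvalues of $H^x$ below $z>z_1$ is $\Theta(s,z,x)/(2\pi)+O(1)$, uniformly in $s,z,x$.

Take $z=k^2$ and $s=1/k$ with $k>0$. From (1.1),
$$\partial_x\Theta=2nk-\frac1{2k}\operatorname{tr}\big[(U-I)^\dagger V(U-I)\big].$$
By (2.1), $e^{-2ikx}U\to-S(k)$ as $x\to\infty$. Hence $\Theta-2nkx$ converges, locally uniformly in $k$, to a continuous branch $\theta(k)$ of $\arg\det[-S(k)]$. By (1.3),
$$|\Theta(1/k,k^2,1/k)-2n-\theta(k)|\le2n\gamma.$$
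Since $S_0$ exists, $\theta(k)$ stays bounded as $k\to0+$. So does the number of negative eigenvalues of $H^{1/k}$, and the claim follows. ∎

Choose $k_0\in(0,1)$ so that $J(k)$ is invertible for $k\in\mathbf C_0^+$ with $|k|\le k_0$.

**Proposition 6.2** *For these $k$ and for $x\ge1$,*
$$\|\Psi\|+|k|^{-1}\|\Psi^{[1]}\|\le c\Big(1+\frac1{|kx|}\Big)^de^{x\operatorname{Im}k}.\tag{6.1}$$

PROOF: Restrict the kernel (2.3) to $0\le x\le1$ and $\beta\le|k|y\le\beta+1$, with $\beta$ large and fixed. The Gram matrices of $\varphi(k,\cdot)$ and $f(-k^*,\cdot)$ on these intervals are bounded below by a positive constant, the second one by (3.3). The resolvent bound for $H$ therefore gives
$$\|J(k)^{-1}\|\le c/|\operatorname{Im}k^2|.$$

For fixed $x\ge1$, consider
$$g(k):=\Big(\frac{kx}{kx+i}\Big)^de^{ikx}\big(\Psi,\;k^{-1}\Psi^{[1]}\big).$$
It is bounded independently of $x$ on the real segment, by (2.1) and (3.4). The same holds on the arc $|k|=k_0$, by Section 2(a). On a small arc $k=re^{it}$ we have $\|g\|\le c_x/|\sin2t|$, because $d\ge2$.

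Apply the harmonic majorization of $\log\|g\|$ in the half annulus $r<|k|<k_0$. Seen from a fixed point, the harmonic measure on the inner arc has density $O(r)$ with respect to $dt$. Since $\log|\sin2t|$ is integrable, the contribution of that arc vanishes as $r\to0$. Thus $\|g\|\le c$, which is (6.1). ∎

**Proposition 6.3** *Each $q\in\Omega$ has a solution $\Psi_q$ of (3.1), analytic in $\mathbf C^+$ and continuous in $\mathbf C_0^+$, such that*
$$\Psi_q(k,x)=f_q(-k,x)+f_q(k,x)S_0^{\pm1},\qquad\pm k>0.\tag{6.2}$$
*It satisfies (6.1) for all $k\in\mathbf C_0^+$ and $x>0$, and the pair $f_q,\Psi_q$ satisfies (2.2). The functions $\Psi_q,\Psi_q^{[1]}$ depend continuously on $q$, locally uniformly in $k$, and $\Psi_{q_\lambda}(k,x)=\Psi_q(k/\lambda,\lambda x)$. Moreover,*
$$\int_0^1\big(\|\Psi_q(k,1)\|^2+\|\Psi_q^{[1]}(k,1)\|^2\big)\,dk<\infty.\tag{6.3}$$

PROOF: Let $Q_{\lambda_j}\to q$. By (2.1) and Proposition 3.1, the solutions $\Psi(k/\lambda_j,\lambda_jx)$ converge to the right side of (6.2), with their quasi-derivatives, locally uniformly for real $k\ne0$. They satisfy (6.1) on half disks of radii $k_0\lambda_j\to\infty$. The two-constants theorem then gives locally uniform convergence in $\mathbf C_0^+$, and (6.1) and (2.2) pass to the limit. The boundary values determine the limit, which proves the scaling identity. The same two-constants argument proves continuity in $q$.

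By (2.3), the function $z\mapsto\frac{i}{2k}\Psi_q(k,x)f_q^\sharp(k,x)$, where $z=k^2\in\mathbf C^+$, is a limit of Herglotz functions. Its imaginary part for $z>0$ is $\Psi_q\Psi_q^\dagger/(4k)$. The boundary imaginary part of a Herglotz function is locally integrable on the whole real line. Hence $\int_0^1\|\Psi_q(k,x)\|^2dk<\infty$ for each $x$. For small $h>0$, the values of a solution at $1$ and $1+h$ control its quasi-derivative at $1$, uniformly in $0\le k\le1$. This proves (6.3). ∎

**Proposition 6.4** *The potential $V$ has a centrifugal tail.*

PROOF: We proceed in five steps.

*Step 1: continuation around $k=0$.* For $q\in\Omega$, (2.2) shows that
$$Z_q(k,x):=\begin{bmatrix}f_q&\Psi_q\\ f_q^{[1]}&\Psi_q^{[1]}\end{bmatrix}\quad\text{has inverse}\quad\frac1{2ik}\begin{bmatrix}-\Psi_q^{[1]\sharp}&\Psi_q^\sharp\\ f_q^{[1]\sharp}&-f_q^\sharp\end{bmatrix}.\tag{6.4}$$
By (6.2), for $k>0$,
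$$Z_q(-k,x)=Z_q(k,x)M,\qquad M:=\begin{bmatrix}-S_0&0\\ I&S_0^{-1}\end{bmatrix}.\tag{6.5}$$
Diagonalizing $S_0$ splits $M$ into $2\times2$ blocks with unimodular eigenvalues. A block fails to be diagonalizable only for an eigenvalue $\pm i$ of $S_0$, and it is then a scalar plus a strictly lower triangular matrix. Thus $M=e^{i\pi(\Lambda+\mathcal N)}$, where $\Lambda$ is diagonalizable with real eigenvalues, $\mathcal N$ commutes with $\Lambda$, and only the lower left $n\times n$ block of $\mathcal N$ can be nonzero.

Define
$$Y_q(z):=Z_q(k,1)\,k^{-\Lambda-\mathcal N},\qquad z=k^2,\quad0\le\arg k\le\pi.$$
By (6.5) and Morera's theorem, $Y_q$ is analytic in $\mathbf C\setminus\{0\}$. By (3.4), (6.1), and (6.4), both $Y_q$ and $Y_q^{-1}$ have at zero a pole of order at most some $p\ge1$, independent of $q$.

The meromorphic function $Y_q\mathcal NY_q^{-1}$ equals $Z_q\mathcal NZ_q^{-1}$. By the form of $\mathcal N$, it involves only the second block column of $Z_q$ and the first block row of $Z_q^{-1}$. For $k>0$ its norm is therefore at most $ck^{-1}(\|\Psi_q\|^2+\|\Psi_q^{[1]}\|^2)$. By (6.3), this is integrable with respect to $dz$ on $(0,1)$. Consequently,
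$$Y_q\mathcal NY_q^{-1}\text{ is analytic at }z=0.\tag{6.6}$$

*Step 2: a subspace attached to $q$.* Let $\mathcal O$ be the space of germs at $z=0$ of analytic row vectors of length $2n$. We have $z^p\mathcal O\subset\mathcal OY_q\subset z^{-p}\mathcal O$. Let $L_q$ be the image of $\mathcal OY_q$ in the finite-dimensional space $F:=z^{-p}\mathcal O/z^p\mathcal O$.

The subspace $L_q$ is the range of the map $\xi\mapsto\xi Y_q$ on polynomial rows of degree less than $2p$. It is also the kernel of the map taking $\xi\in F$ to the principal part of $\xi Y_q^{-1}$. Both maps depend continuously on $q$, by Propositions 3.1 and 6.3. Hence $\dim L_q$ is both lower and upper semicontinuous, and $q\mapsto L_q$ is continuous.

Transfer matrices of (3.1) are entire and invertible functions of $z$. The scaling identities therefore give
$$Y_{q_\lambda}(z)=\mathcal T_\lambda(z)\,Y_q(z/\lambda^2)\,\lambda^{-\mathcal N}\lambda^{-\Lambda},$$
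with $\mathcal T_\lambda$ entire and invertible. Since $\mathcal N^2=0$, we have $Y_q\lambda^{-\mathcal N}=(I-\log\lambda\;Y_q\mathcal NY_q^{-1})Y_q$. The first factor on the right is analytic and invertible at zero, by (6.6). Thus
$$L_{q_\lambda}=\lambda^{-D}L_q,\qquad D(\xi z^j):=\xi(2j+\Lambda)z^j,\tag{6.7}$$
where $\xi$ now denotes a constant row. We equip $F$ with an inner product in which $D$ is selfadjoint.

*Step 3: $L_q$ determines $q$.* Suppose $L_q=L_{\hat q}$. Then $Y_qY_{\hat q}^{-1}$ is analytic at zero. So $Z_q(k,x)Z_{\hat q}(k,x)^{-1}$ is an entire function of $k^2$ for $x=1$, and hence for every $x$.

By (3.4), (6.1), and (6.4), its upper left block is bounded and its upper right block is $O(1/k)$ as $k\to\infty$. By Liouville's theorem, the former is independent of $k$ and the latter vanishes. Thus $f_q=\mathcal C(x)f_{\hat q}$ for some matrix $\mathcal C(x)$. Letting $k\to+\infty$ in (3.3) gives $\mathcal C=I$.

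It follows that $(dq-d\hat q)f_q=0$. Since $f_q$ is invertible when $|kx|$ is large, $dq=d\hat q$, and so $q=\hat q$.

*Step 4: a Lyapunov function.* Let $\Pi_q$ be the orthogonal projection onto $L_q$, and put $\mathcal E(q):=-\operatorname{tr}(D\Pi_q)$. For $\Pi=\Pi_{q_\lambda}$, (6.7) gives
$$\lambda\partial_\lambda\Pi=-(I-\Pi)D\Pi-\Pi D(I-\Pi),\qquad\lambda\partial_\lambda\mathcal E(q_\lambda)=2\|(I-\Pi)D\Pi\|_{\rm HS}^2.$$
Thus $\mathcal E$ increases strictly along the orbit unless $L_q$ is invariant under $D$. By Step 3, this invariance holds exactly when $q$ is a fixed point. At a fixed point, $-\mathcal E$ is a sum of eigenvalues of $D$, so it takes finitely many values. By Proposition 3.2, every $q\in\Omega$ has the form $C_0/x$.

*Step 5: the eigenvalues of $C_0$.* For $q=C_0/x$, the solutions $f_q,\Psi_q$ depend only on $\zeta=kx$. They form a fundamental system for $-y''+C_0\zeta^{-2}y=y$ in $\mathbf C_0^+$. Let $c_0$ be an eigenvalue of $C_0$, and put $\nu:=\frac12+\sqrt{c_0+1/4}$. The Frobenius method gives a nonzero solution equal to $\zeta^\nu$ times an even entire function. By (6.5), $e^{i\pi\nu}$ is an eigenvalue of $M$. Since $|c_0|\le\gamma$, there are only finitely many possible values of $c_0$. Hence $Q$ is asymptotically homogeneous. ∎

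We can now state the main result.

**Theorem 6.5** *Let $V\in\mathcal K$, with any boundary condition (1.2). The limit $S(0+)$ exists if and only if the following conditions hold:*

*(i) $V$ has a centrifugal tail.*

*(ii) $H$ has finitely many negative eigenvalues.*

*(iii) $e^{-i\pi\alpha(x)}$ converges as $x\to\infty$.*

*In that case*
$$S(0+)=S(0-)^{-1}=i\lim_{x\to\infty}e^{-i\pi\alpha(x)}.$$
*The scattering matrix extends continuously to $k=0$ if and only if (i) holds, every limiting eigenvalue of $C(x)$ has the form $\ell(\ell+1)$ with $\ell\in\{0,1,2,\dots\}$, and (iii) holds. Condition (ii) is then automatic.*

PROOF: If $S(0+)$ exists, Propositions 6.1 and 6.4 give (ii) and (i). Under (i) and (ii), formula (5.3) shows that $S(0+)$ exists exactly when (iii) holds, and it gives the value.

Continuity means that in addition $S(0+)^2=I$. This holds exactly when the limiting eigenvalues of $N$ are integers. By (4.3), that is equivalent to the stated condition on $C$. The last assertion follows from Proposition 4.2. ∎

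**Corollary 6.6** *Let $n=1$ and $V\in\mathcal K$. Then $S(0+)$ exists if and only if $x^{-1}\int_0^xyQ(y)\,dy$ converges and $H$ has finitely many negative eigenvalues. The scattering matrix is continuous at zero if and only if (1.6) holds.*

PROOF: For $n=1$, condition (i) says that $Q_\lambda\to c_0/x$ for some number $c_0$. The functions $yQ_\lambda(y)$ are uniformly bounded, so by compactness this is equivalent to $\int_0^syQ_\lambda(y)\,dy\to c_0s$ for every $s>0$. That in turn is the convergence of the stated mean to $c_0$. Under (i) and (ii) the scalar $N(x)$ converges, so (iii) is automatic. ∎

## 7. EXAMPLES AND OPTIMALITY

We first show that condition (iii) cannot be omitted when there are two channels.

**Example 7.1 (A rotating resonance)** Let $w_1\ge0$ be integrable, vanish on $(0,1)$, and satisfy $\int_x^\infty w_1=o(1/x)$. Put $\vartheta(x):=\int_0^xyw_1(y)\,dy$. Let $P(x)$ be the orthogonal projection in $\mathbf C^2$ onto the line spanned by $(\cos\vartheta,\sin\vartheta)$. Take
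$$V(x)=P'(x)/x,\qquad A=I-P(0),\qquad B=P(0).$$
Then $\|V\|=w_1$. Since $P^2=P$, the function $P/x$ solves $m'+m^2=V$. It agrees with $\varphi_0'\varphi_0^{-1}$ on $(0,1]$, and hence everywhere. We have $\vartheta(ex)-\vartheta(x)\to0$, so (5.5) gives
$$S(k)=I-2P(1/|k|)+o(1).$$
If $\int_0^\infty xw_1\,dx=\infty$, this has no limit, although its eigenvalues converge to $1$ and $-1$.

**Theorem 7.2** *Let $w\ge0$ be integrable. Consider the statement that $S$ is continuous at zero for every selfadjoint $V$ with $\|V\|\le w$ and every boundary condition (1.2).*

*(a) For $n=1$, it is true if and only if $\int_x^\infty w=o(1/x)$.*

*(b) For $n\ge2$, it is true if and only if $\int_0^\infty xw\,dx<\infty$.*

*When it is false, there is an example in which $S(0+)$ does not exist.*

PROOF: Sufficiency follows from Corollary 6.6 in (a), and from [2] or the end of Section 5 in (b). For necessity put $I_j:=[2^j,2^{j+1})$ and $a_j:=\int_{I_j}xw\,dx$ for $j\ge0$. The condition in (a) is $a_j\to0$, and the condition in (b) is $\sum a_j<\infty$.

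Suppose $n=1$ and $a_j\not\to0$. Choose $\delta>0$ and indices $j_i$ with $a_{j_i}\ge\delta$ and $j_{i+1}-j_i\to\infty$. Let $V=\delta w/a_{j_i}$ on $I_{j_i}$, and $V=0$ elsewhere. Then $V\in\mathcal K$. The numbers $C(2^{j_i}/e)$ are bounded below by a positive constant, while $C(2^{j_i+1})\to0$. By Theorem 6.5, $S(0+)$ does not exist.

Suppose $n\ge2$ and $\sum a_j=\infty$. Choose $0\le b_j\le a_j$ with $b_j\to0$ and $\sum b_j=\infty$. Let $w_1=b_jw/a_j$ on those $I_j$ for which $a_j>0$, and $w_1=0$ elsewhere. Apply Example 7.1, adding free channels if $n>2$. ∎

**Example 7.3 (Beyond the class $\mathcal K$)** Let $h>0$ be any function with $h(x)\to\infty$. We construct two smooth integrable scalar potentials with $|V|\le h(x)/x^2$. For the first, (i)–(iii) hold but $S(0+)$ does not exist. For the second, $S$ is continuous but (i) fails.

Take $A=1$, $B=0$, and $V=m'+m^2$, where $m$ vanishes near zero and tends to zero at infinity. Then $\varphi_0=\exp\int_0^xm$, so there are no negative eigenvalues. Write
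$$\varphi=\mathcal R\cos(kx+\delta),\qquad\varphi'-m\varphi=-k\mathcal R\sin(kx+\delta).$$
This gives
$$\delta'=-m\sin(2kx+2\delta),\qquad\delta(k,0)=0,\qquad S(k)=e^{2i\delta(k,\infty)}.\tag{7.1}$$
If $m$ is integrable, dominated convergence gives $\delta(k,\infty)\to0$ as $k\to0$.

Fix a smooth $\eta\ge0$ supported in $(0,1)$ with $\int\eta=1/10$. In both constructions $m=\sum_{j\ge1}m_j$, with disjoint supports located by a rapidly increasing sequence $x_j$.

*(a) Failure of sufficiency.* Let
$$m_j(x):=-\frac1{jx}\,\eta\Big(\frac1j\log\frac x{x_j}\Big)\sin\frac{2x}{x_j}.$$
On the support of $m_j$ we have $|xm|\le c/j$ and $x^2|V|\le ce^j$, and the integral of $|V|$ there is at most $c/x_j$. The required bounds on $V$ therefore hold if $x_j$ grows fast enough. Also $xm\to0$ and $xQ\to0$, so (i)–(iii) hold.

Let $\delta_j(k)$ be the final phase for $m_1+\dots+m_j$. Choose $x_j$ so large that $|\delta_{j-1}(1/x_j)|\le1/j$. For $k=1/x_j$ we then have $|\delta|\le1/10+1/j$ on the support of $m_j$. In (7.1) use
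$$\sin(2kx)\sin(2kx+2\delta)\ge\sin^2(2kx)-2|\delta|,$$
and integrate the oscillating term by parts. The result is
$$\frac1{20}-\frac1{50}-o(1)\le\delta_j(1/x_j)\le\frac1{10}+o(1).$$
Next choose $0<k_j<1/x_j$ with $|\delta_j(k_j)|\le1/j$. For fixed $k>0$, the value $S(k)$ depends continuously on $V\in L^1$. We may thus choose all later $x_i$ so large that $S(1/x_j)$ and $S(k_j)$ change by at most $1/j$ in total. Then $S(k_j)\to1$, while $S(1/x_j)$ stays away from $1$.

*(b) Failure of necessity.* Let
$$m_j(x):=\frac{j^2}{x_j}\,\eta\Big(\frac{j^4(x-x_j)}{x_j}\Big).$$
On the support of $m_j$ we have $x^2|V|\le cj^6$, and the integral of $|V|$ there is at most $cj^2/x_j$. The required bounds again hold if $x_j$ grows fast enough. Since $\int m_j=1/(10j^2)$, the function $m$ is integrable, so $S$ is continuous at zero.

On the other hand, $Q=-m+\int_x^\infty m^2$ and $\int m_j^2=x_j^{-1}\int\eta^2$. Hence $C(x_j/e)$ is bounded below by a positive constant for large $j$, while $C(2x_j)\to0$. Condition (i) fails.

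## References

[1] Z. S. Agranovich and V. A. Marchenko, *The inverse problem of scattering theory,* Gordon and Breach, New York, 1963.

[2] T. Aktosun, M. Klaus, and R. Weder, *Small-energy analysis for the selfadjoint matrix Schrödinger operator on the half line,* J. Math. Phys. **52**, 102101 (2011); arXiv:1105.1794.

[3] T. Aktosun, M. Klaus, and R. Weder, *Small-energy analysis for the selfadjoint matrix Schrödinger operator on the half line. II,* J. Math. Phys. **55**, 032103 (2014); arXiv:1310.4809.

[4] T. Aktosun and R. Weder, *Direct and inverse scattering for the matrix Schrödinger equation,* Springer, Cham, 2021.

[5] C. Conley, *Isolated invariant sets and the Morse index,* Amer. Math. Soc., Providence, RI, 1978.

[6] P. Deift, *Applications of a commutation formula,* Duke Math. J. **45**, 267–310 (1978).

[7] J. Eckhardt, A. Kostenko, and G. Teschl, *Spectral asymptotics for canonical systems,* arXiv:1412.0277.

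[8] I. Egorova, M. Holzleitner, and G. Teschl, *Zero energy scattering for one-dimensional Schrödinger operators and applications to dispersive estimates,* arXiv:1504.05744.

[9] C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, *Inverse scattering for Schrödinger operators with Miura potentials, I. Unique Riccati representatives and ZS-AKNS systems,* arXiv:0910.0636.

[10] R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, *Inverse scattering on the line for Schrödinger operators with Miura potentials, II. Different Riccati representatives,* arXiv:0910.0639.

[11] X. Jia, F. Nicoleau, and X. P. Wang, *A new Levinson's theorem for potentials with critical decay,* arXiv:1007.1608.

[12] Y. Kasahara, *Spectral theory of generalized second order differential operators and its applications to Markov processes,* Japan. J. Math. **1**, 67–84 (1975).

[13] M. Klaus, *Low-energy behaviour of the scattering matrix for the Schrödinger equation on the line,* Inverse Problems **4**, 505–512 (1988).

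[14] V. Marić, *Regular variation and differential equations,* Lecture Notes in Math. 1726, Springer, Berlin, 2000.

[15] I. Naumkin and R. Weder, *$L^p$–$L^{p'}$ estimates for matrix Schrödinger equations,* arXiv:1906.07846.

[16] W. T. Reid, *Sturmian theory for ordinary differential equations,* Springer, New York, 1980.

[17] G. Segal and G. Wilson, *Loop groups and equations of KdV type,* Publ. Math. IHÉS **61**, 5–65 (1985).

[18] R. Weder, *Scattering theory for the matrix Schrödinger operator on the half line with general boundary conditions,* arXiv:1505.01879.

[19] D. R. Yafaev, *The low energy scattering for slowly decreasing potentials,* Commun. Math. Phys. **85**, 177–196 (1982).
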